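\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tZ}{\widetilde{Z}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the Limit Theorem for a Test-Particle
among Brownian Particles with Random Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

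\begin{abstract}
Fractional Brownian motion and related Gaussian models of anomalous
diffusion can be derived from a system of Langevin equations. Bender,
Butko, D'Ovidio and Pagnini obtained them as limits, for $N\to\infty$, of
the position of a test-particle coupled to $N$ Brownian particles with
random masses. We give a short and elementary proof of their main theorem.
A single variance estimate yields both the finite dimensional limit and
the tightness of a sum of integrated Ornstein--Uhlenbeck processes. A
single pathwise inequality then shows that the test-particle follows this
sum uniformly in time. The argument also needs fewer hypotheses:
convergence in the space of continuous functions holds without the
additional conditions originally imposed for tightness, and without the
condition on the fourth inverse moment of the masses.

\smallskip
\textbf{Keywords:} anomalous diffusion, fractional Brownian motion,
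Langevin equations, random masses, superposition of Ornstein--Uhlenbeck
processes, functional limit theorems.
\end{abstract}

\section{Introduction}

\textbf{Background and aim:}
Anomalous diffusion is often modelled by a fractional Brownian motion
(fBm) or by another Gaussian process with stationary increments, and it is
natural to ask which dynamics produce such processes. Bender, Butko,
D'Ovidio and Pagnini~\cite{BBDP} gave an answer in terms of a
test-particle that exchanges momentum with $N$ Brownian surround-particles
of random masses. Their main result, \cite[Theorem~2.1]{BBDP}, says that
the position $X^N$ of the test-particle converges to a centered Gaussian
process $Z$ with
\begin{equation}\label{eq:cov}
\Cov(Z_t,Z_s)=\cD\,\bigl(v(t)+v(s)-v(|t-s|)\bigr),
\end{equation}
where $\cD$ is an explicit constant and the function $v$ is computed from
the law of the masses. Part~(i) of that theorem concerns finite
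dimensional distributions. Part~(ii) gives convergence in $C[0,t_0]$ under
further conditions. Our aim is a simpler proof of both parts.

\smallskip
\textbf{The original proof and the present one:}
The only earlier proof known to us is that of~\cite[Section~4]{BBDP},
which consists of ten lemmas. It first removes the feedback of the
test-particle on its surround by a mean-square Gr\"onwall estimate for the
velocities. The resulting intermediate process is compared, at fixed
times, with a sum $\tZ^N$ of integrated Ornstein--Uhlenbeck processes. The
conditional covariance of $\tZ^N$ is treated by fourth moments and the
Borel--Cantelli lemma, and the limit is taken in the sense of mixing
convergence. Tightness is then proved separately, for the intermediate
process.

Two observations shorten this route. First, given the masses, the variance
of an increment of $\tZ^N$ is a sum of independent, nonnegative and
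uniformly small terms, each convex in the length of the increment.
Smallness gives convergence of the sum in $L^2$, and convexity turns this
same convergence into tightness. Second, the equation for the
\emph{position} expresses $X^N$ as an exponential average of $\tZ^N$, up
to a term that is small compared with the supremum of $|X^N|$ itself. This
removes feedback and inertia together, path by path and uniformly in time.
No intermediate process is needed, and several hypotheses of~\cite{BBDP}
turn out to be superfluous, see Remark~\ref{rem:compare}.

\smallskip
\textbf{Earlier work and borrowed ideas:}
The model, the process $\tZ^N$, the conditioning on the masses and the
computation of the mean variance of $\tZ^N$ are taken from~\cite{BBDP}.
That superposing processes with random relaxation rates creates long
memory goes back to Granger~\cite{Granger}; for Ornstein--Uhlenbeck
processes see~\cite{IT,DOvidio}. Solving the linear equations of a bath in
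terms of the distinguished particle is a classical device~\cite{Zwanzig}.
The plan of proving weak convergence of the forcing first, and passing it
on to the particle afterwards, is familiar from Kac--Zwanzig
models~\cite{KSTT,Kupferman}. The pathwise treatment of large friction is
in the spirit of Nelson~\cite[Sections~9--10]{Nelson}. Our contribution is
the short argument that combines these tools, and the weakening of the
hypotheses that comes with it.

\smallskip
Section~\ref{sec:statement} contains the model, the theorem and two
examples. Section~\ref{sec:random} records the consequence for a random
diffusion coefficient and a random Hurst parameter. The proof of the
theorem occupies Section~\ref{sec:proof} and uses no result
of~\cite{BBDP}.

\section{Gaussian Limits of the Test-Particle in a Surround with Random
Masses}\label{sec:statement}

Fix $t_0,M,\gamma,\sigma>0$. The test-particle has mass $M$, position
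$X^N$ and velocity $V^N$. For $k=1,\ldots,N$, the $k$-th surround-particle
has mass $m_{k,N}$ and velocity $U^{k,N}$. The equations of motion are
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
dX^N_t&=V^N_t\,dt, & X^N_0&=0,\\
M\,dV^N_t&=\sum_{k=1}^N\bigl(\beta_{k,N}U^{k,N}_t-\alpha_{k,N}V^N_t\bigr)dt,
 & V^N_0&=0,\\
dU^{k,N}_t&=\Bigl(-\gamma m_{k,N}U^{k,N}_t
 +\frac{\alpha_{k,N}}{m_{k,N}}V^N_t\Bigr)dt+\sqrt{2\sigma}\,dW^k_t,
 & U^{k,N}_0&=u^{k,N}_0.
\end{aligned}\right.
\end{equation}
This is the system to which \cite[Theorem~2.1]{BBDP} refers. The
fluctuation-dissipation relation and \cite[Assumption~2.1]{BBDP} are
already built into its coefficients. We omit the positions of the
surround-particles, since they do not enter the other equations. Below,
$x_N\simeq y_N$ means that $x_N/y_N\to1$, and $\M$ is the $\sigma$-field
generated by all the masses.

\begin{assumption}\label{as:coupling}
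The coupling constants are deterministic and positive. For some
$C_\alpha,C_\beta>0$, and uniformly in $k\le N$,
\[
\alpha_{k,N}\simeq C_\alpha N^{-a},\qquad
\beta_{k,N}\simeq C_\beta N^{-b}.
\]
\end{assumption}

\begin{assumption}\label{as:mass}
For each $N$, the masses $m_{1,N},\ldots,m_{N,N}$ are i.i.d. Their law
$\mu_N$ is carried by $[m^N_{\min},\infty)$, where
$0<m^N_{\min}\simeq N^{-d}$. Put
\[
\ee_N(t):=\int_{(0,\infty)}\frac{1-e^{-\gamma yt}}{y^2}\,\mu_N(dy).
\]
There are positive numbers $m^*_N\simeq C_\delta N^{-\delta}$, with
$C_\delta>0$, such that $\ee_N(t)/m^*_N$ has a finite limit $\dot v(t)$
for every $t\in[0,t_0]$. We set $v(t):=\int_0^t\dot v(\tau)\,d\tau$.
\end{assumption}

\begin{assumption}\label{as:initial}
Conditionally on $\M$, the random elements
$u_0^{1,N},\ldots,u_0^{N,N}$, $W^1,\ldots,W^N$ are independent, each $W^k$
is a standard Wiener process, and $u_0^{k,N}$ has the law
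$\mathcal N(0,\sigma/(\gamma m_{k,N}))$.
\end{assumption}

\begin{assumption}\label{as:exponents}
The real exponents $a,b,d,\delta$ satisfy
\[
0<a<1,\qquad b>0,\qquad d<b,\qquad \delta=2(a-b)-1\ge0 .
\]
\end{assumption}

We shall prove the following form of \cite[Theorem~2.1]{BBDP}.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{as:coupling}--\ref{as:exponents} hold and put
\[
\cD:=\frac{\sigma C_\beta^2C_\delta}{\gamma^2C_\alpha^2}.
\]
Then there is a centered Gaussian process $(Z_t)_{t\in[0,t_0]}$ with
continuous paths and covariance~\eqref{eq:cov}, and $X^N\to Z$ in
distribution on $C[0,t_0]$ as $N\to\infty$. In particular, the finite
dimensional distributions converge.
\end{theorem}

\begin{remark}\label{rem:compare}
Our assumptions are all among those of \cite[Theorem~2.1~(i)]{BBDP}. We
have only spelled out two conventions that the proof in~\cite{BBDP} uses
as well: the asymptotics of the couplings are uniform in $k$, and the
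independence of initial velocities and noises holds given the masses.
Hence Theorem~\ref{thm:main} contains both parts of that theorem. The
following hypotheses of~\cite{BBDP} are not needed:
\begin{enumerate}
\item[(a)] the bound $\int y^{-4}\mu_N(dy)=O(N^{d'})$ with
$d'<5+8(b-a)$;
\item[(b)] the additional hypothesis \cite[Assumption~2.4]{BBDP} of
part~(ii), which requires either $v(t)=O(t^{1+\eps})$ for some $\eps>0$
and a further moment bound on $\mu_N$, or deterministic masses and
$v(t)=O(t)$;
\item[(c)] the monotonicity of $\ee_N(t)/m_N^*$ in $N$, and the
independence of masses belonging to different $N$.
\end{enumerate}
\end{remark}

The next two examples are adapted from \cite[Examples~2.1
and~2.3]{BBDP}. They show that dropping (a) and (b) adds new cases.

\begin{example}\label{ex:fbm}
\textbf{Fractional Brownian motion for a wider range of exponents:}
Take $H\in(1/2,1)$, $0<d<b<1/2$ and $b+1/2<a<1$, so that
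$\delta:=2(a-b)-1>0$. Let
\[
\mu_N(dy):=N^{-\delta}y^{2-2H}\,\mathbf 1_{[N^{-d},L_N]}(y)\,dy,
\qquad m_N^*:=N^{-\delta},
\]
where $L_N$ is chosen to make the total mass one. Then $L_N\to\infty$ and
\[
\frac{\ee_N(t)}{m^*_N}=\int_{N^{-d}}^{L_N}\frac{1-e^{-\gamma yt}}{y^{2H}}\,dy
\longrightarrow\frac{\Gamma(2-2H)}{2H-1}(\gamma t)^{2H-1}.
\]
Thus $v(t)=C_Ht^{2H}$ with $C_H>0$, and $X^N$ converges on $C[0,t_0]$ to a
multiple of fBm. Here $\int y^{-4}\mu_N(dy)$ has the exact order
$N^{(1+2H)d-\delta}$, while $5+8(b-a)=1-4\delta$. So (a) fails whenever
$\delta\ge1/3$, for instance for $a=0.9$ and $b=0.1$.
\end{example}

\begin{example}
\textbf{Transition from classical diffusion to superdiffusion:}
Replace $\mu_N$ in Example~\ref{ex:fbm} by its average with the Dirac
measure at $N^{\delta/2}$, and take $m_N^*:=N^{-\delta}/2$. This adds
$1-\exp(-\gamma N^{\delta/2}t)$ to $\ee_N(t)/m^*_N$, so that
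$v(t)=t+C_Ht^{2H}$. Up to constant factors, the limit on $C[0,t_0]$ is the
sum of a Wiener process and an independent fBm. Neither alternative in (b)
holds, because $v(t)\ge t$ and the masses are random.
\end{example}

We now describe the proof. Put $\cA_N:=\sum_{k=1}^N\alpha_{k,N}$. As
in~\cite{BBDP}, let $\tU^{k,N}$ solve the last equation
of~\eqref{eq:system} without the term containing $V^N$,
\begin{equation}\label{eq:OU}
d\tU^{k,N}_t=-\gamma m_{k,N}\tU^{k,N}_t\,dt+\sqrt{2\sigma}\,dW^k_t,
\qquad \tU^{k,N}_0=u_0^{k,N},
\end{equation}
and define
\begin{equation}\label{eq:Z}
\tZ^N_t:=\sum_{k=1}^Nc_{k,N}\int_0^t\tU^{k,N}_\tau\,d\tau,
\qquad c_{k,N}:=\frac{\beta_{k,N}}{\cA_N}.
\end{equation}

\noindent\textbf{Step 1}: The conditional variance of $\tZ^N_t$ given $\M$
tends to $2\cD v(t)$ in $L^2$.

\smallskip
\noindent\textbf{Step 2}: Consequently, $\tZ^N$ satisfies a H\"older bound
uniformly in $N$ and converges to $Z$ in distribution on $C[0,t_0]$.

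\smallskip
\noindent\textbf{Step 3}: The uniform distance between $X^N$ and $\tZ^N$
is at most the H\"older seminorm of $\tZ^N$ times a deterministic null
sequence.

\section{Conditionally Gaussian Limits with Random Diffusion Coefficient
and Random Hurst Parameter}\label{sec:random}

In \cite[Theorem~3.1]{BBDP}, the main theorem is extended by conditioning
to random couplings and random laws of the masses. The same deduction
applies to Theorem~\ref{thm:main}. It requires neither a moment of the
variable $A$ below nor bounds that are uniform in $h$.

\begin{assumption}\label{as:random}
Let $A>0$ be a random variable, $H$ a random vector, and
$\alpha_{k,N}=A^{-1/2}N^{-a}$. The numbers $\beta_{k,N}$, $m^*_N$ and the
exponents are deterministic and as in Section~\ref{sec:statement}. For
almost every value $(x,h)$ of $(A,H)$, Assumptions~\ref{as:mass}
and~\ref{as:initial} hold conditionally on $(A,H)=(x,h)$, with a law
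$\mu_N(h,\cdot)$ in place of $\mu_N$ and a function $v_h$ in place of $v$.
\end{assumption}

\begin{theorem}
Under Assumption~\ref{as:random}, $X^N\to\sqrt A\,G$ in distribution on
$C[0,t_0]$. Here, given $(A,H)$, the process $G$ is continuous, centered
and Gaussian with covariance
$\sigma C_\beta^2C_\delta\gamma^{-2}\bigl(v_H(t)+v_H(s)-v_H(|t-s|)\bigr)$.
\end{theorem}

\begin{proof}
Let $F:C[0,t_0]\to\R$ be bounded and continuous. Given $(A,H)=(x,h)$,
Theorem~\ref{thm:main} applies with $C_\alpha=x^{-1/2}$. Hence
$\E[F(X^N)\,|\,A,H]\to\E[F(\sqrt A\,G)\,|\,A,H]$ almost surely. Now take
expectations and use bounded convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We drop the index $N$ from quantities that also carry the index $k$. By
Assumptions~\ref{as:coupling}, \ref{as:mass} and~\ref{as:exponents}, we
have $c_k\simeq(C_\beta/C_\alpha)N^{a-1-b}$ uniformly in $k$, and
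\begin{align}
m_N^*\sum_{k=1}^Nc_k^2&\to\frac{C_\beta^2C_\delta}{C_\alpha^2},
&\theta_N&:=\frac{\max_kc_k^2}{m^N_{\min}}
 =O\bigl(N^{2(a-1)-b+(d-b)}\bigr)\to0,\label{eq:small1}\\
\eps_N:=\frac{M}{\cA_N}=O(N^{a-1})&\to0,
&\kappa_N&:=\frac{t_0\max_k\beta_k}{m^N_{\min}}=O(N^{d-b})\to0.
\label{eq:small2}
\end{align}
The exponents enter the proof only through these four limits. For
$f\in C[0,t_0]$ write
\[
\|f\|:=\sup_t|f_t|,\qquad
|f|_{1/5}:=\sup_{s\ne t}\frac{|f_t-f_s|}{|t-s|^{1/5}}.
\]
We use Kolmogorov's criterion in the following form, cf.\
\cite[Theorem~I.2.1]{RY}. The standard proof is recalled to show what the
constant depends on.

\begin{lemma}\label{lem:kolmogorov}
If a continuous process $\xi$ on $[0,t_0]$ satisfies
$\E|\xi_t-\xi_s|^4\le K|t-s|^2$ for all $s,t$, then
$\E|\xi|_{1/5}^4\le CK$, where $C$ depends only on $t_0$.
\end{lemma}

\begin{proof}
Divide $[0,t_0]$ into $2^n$ equal intervals and let $\Delta_n$ be the
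largest absolute increment of $\xi$ over one of them. Then
$\E\Delta_n^4\le Kt_0^22^{-n}$. If $2^{-l-1}<|t-s|/t_0\le2^{-l}$, rounding
$s$ and $t$ down to the grids of levels $n\ge l$ gives
$|\xi_t-\xi_s|\le2\sum_{n\ge l}\Delta_n$. Hence
$|\xi|_{1/5}\le4t_0^{-1/5}\sum_{n\ge0}2^{n/5}\Delta_n$, and the $n$-th
term of this series has $L^4$-norm at most $(Kt_0^2)^{1/4}2^{-n/20}$.
\end{proof}

\subsection{Step 1: The conditional variance of $\tZ^N$}

By Assumption~\ref{as:initial}, given $\M$, the processes $\tU^k$ are
independent stationary Ornstein--Uhlenbeck processes, with mean zero and
covariance $\frac{\sigma}{\gamma m_k}e^{-\gamma m_k|t-s|}$. So, given
$\M$, the process $\tZ^N$ is centered Gaussian, and $\tZ^N_t-\tZ^N_s$ has
variance $q_N(|t-s|)$, where
\[
q_N(t):=\sum_{k=1}^Nc_k^2\,g(m_k,t)
\]
and
\begin{equation}\label{eq:g}
g(m,t):=\frac{\sigma}{\gamma m}\int_0^t\!\!\int_0^t
 e^{-\gamma m|\tau-\rho|}\,d\rho\,d\tau
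=\frac{2\sigma}{\gamma^2}\int_0^t\frac{1-e^{-\gamma m\tau}}{m^2}\,d\tau .
\end{equation}

\begin{lemma}\label{lem:variance}
For every $t\in[0,t_0]$, we have $q_N(t)\to2\cD v(t)$ in $L^2(\PP)$.
\end{lemma}

\begin{proof}
Since $\ee_N$ is nondecreasing, the functions $\ee_N/m_N^*$ are bounded on
$[0,t_0]$ by $\sup_N\ee_N(t_0)/m_N^*<\infty$. The second form of $g$,
\eqref{eq:small1} and bounded convergence give
\[
\E q_N(t)=\frac{2\sigma}{\gamma^2}\Bigl(m_N^*\sum_{k=1}^Nc_k^2\Bigr)
\int_0^t\frac{\ee_N(\tau)}{m_N^*}\,d\tau\longrightarrow2\cD v(t).
\]
The first form of $g$ shows that
$0\le c_k^2\,g(m_k,t)\le\sigma t_0^2\theta_N/\gamma$. The masses are
independent, so
\[
\Var q_N(t)\le\sum_{k=1}^N\E\Bigl[\bigl(c_k^2\,g(m_k,t)\bigr)^2\Bigr]
\le\frac{\sigma t_0^2}{\gamma}\,\theta_N\,\E q_N(t)\longrightarrow0.
\qedhere
\]
\end{proof}

\subsection{Step 2: Convergence of $\tZ^N$ on $C[0,t_0]$}

\begin{lemma}\label{lem:Z}
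We have $\sup_N\E|\tZ^N|_{1/5}^4<\infty$. The process $Z$ of
Theorem~\ref{thm:main} exists, and $\tZ^N\to Z$ in distribution on
$C[0,t_0]$.
\end{lemma}

\begin{proof}
The last integrand in~\eqref{eq:g} is nondecreasing in $\tau$. Hence $q_N$
is convex with $q_N(0)=0$, and $q_N(t)\le(t/t_0)\,q_N(t_0)$ on $[0,t_0]$.
By conditional Gaussianity,
\[
\E|\tZ^N_t-\tZ^N_s|^4=3\,\E\bigl[q_N(|t-s|)^2\bigr]
\le\frac{3\,\E[q_N(t_0)^2]}{t_0^2}\,|t-s|^2 .
\]
By Lemma~\ref{lem:variance}, $\E[q_N(t_0)^2]$ is bounded in $N$, so the
first claim follows from Lemma~\ref{lem:kolmogorov}. The sets
$\{f:f_0=0,\ |f|_{1/5}\le L\}$ are compact in $C[0,t_0]$ by the
Arzel\`a--Ascoli theorem. Markov's inequality therefore shows that the
laws of $\tZ^N$ are tight.

Now fix $t_1,\ldots,t_n\in[0,t_0]$ and $\lambda_1,\ldots,\lambda_n\in\R$.
Given $\M$, the variable $\sum_j\lambda_j\tZ^N_{t_j}$ is centered Gaussian
with variance
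\[
Q_N:=\frac12\sum_{j,l=1}^n\lambda_j\lambda_l
\bigl(q_N(t_j)+q_N(t_l)-q_N(|t_j-t_l|)\bigr)\ge0 .
\]
By Lemma~\ref{lem:variance}, $Q_N$ converges in $L^2$ to the constant $Q$
obtained by replacing $q_N$ with $2\cD v$. Thus
\[
\E\exp\Bigl(i\sum_{j=1}^n\lambda_j\tZ^N_{t_j}\Bigr)=\E e^{-Q_N/2}
\longrightarrow e^{-Q/2}.
\]
So every weak limit point of the laws of $\tZ^N$ on $C[0,t_0]$ is centered
Gaussian with covariance~\eqref{eq:cov}, and this determines it uniquely.
Prokhorov's theorem \cite[Theorem~5.1]{Billingsley} gives the remaining
claims.
\end{proof}

\subsection{Step 3: Pathwise comparison of $X^N$ with $\tZ^N$}

\begin{lemma}\label{lem:pathwise}
If $\kappa_N\le1/2$, then almost surely
\[
\|X^N-\tZ^N\|\le2\bigl(\eps_N^{1/5}+t_0^{1/5}\kappa_N\bigr)\,|\tZ^N|_{1/5}.
\]
\end{lemma}

\begin{proof}
Put $D^k_t:=\int_0^t(U^k_\tau-\tU^k_\tau)\,d\tau$ and
$R:=\sum_kc_kD^k$. Subtract~\eqref{eq:OU} from the last equation
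of~\eqref{eq:system}, both in integral form. The noises and the initial
values cancel, and we are left with
$\dot D^k=-\gamma m_kD^k+\frac{\alpha_k}{m_k}X^N$. Since $D^k_0=0$,
\[
D^k_t=\frac{\alpha_k}{m_k}\int_0^te^{-\gamma m_k(t-s)}X^N_s\,ds .
\]
The weights $\alpha_k/\cA_N$ sum to one, and therefore
\begin{equation}\label{eq:R}
\|R\|\le t_0\sum_{k=1}^N\frac{\alpha_k}{\cA_N}\,\frac{\beta_k}{m_k}\,\|X^N\|
\le\kappa_N\|X^N\|.
\end{equation}
Next, integrate the second equation of~\eqref{eq:system} and divide by
$\cA_N$. This gives
\[
\eps_N\dot X^N+X^N=\tZ^N+R .
\]
Since $X^N$, $\tZ^N$ and $R$ vanish at time $0$, variation of constants
yields
\[
X^N_t=\int_0^\infty e^{-r}\,(\tZ^N+R)_{(t-\eps_Nr)^+}\,dr,
\]
where $x^+:=\max(x,0)$. Subtract
$\tZ^N_t=\int_0^\infty e^{-r}\tZ^N_t\,dr$. By~\eqref{eq:R} and
$\int_0^\infty e^{-r}r^{1/5}dr\le1$,
\[
\|X^N-\tZ^N\|\le\eps_N^{1/5}|\tZ^N|_{1/5}+\kappa_N\|X^N\| .
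\]
Finally, insert $\|X^N\|\le\|X^N-\tZ^N\|+t_0^{1/5}|\tZ^N|_{1/5}$ and move
the finite term $\kappa_N\|X^N-\tZ^N\|$ to the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:pathwise}, the limits~\eqref{eq:small2} and the moment
bound of Lemma~\ref{lem:Z} give $\E\|X^N-\tZ^N\|^4\to0$. Moreover,
$\tZ^N\to Z$ in distribution on $C[0,t_0]$ by Lemma~\ref{lem:Z}. A
perturbation that tends to zero in probability does not change a limit in
distribution \cite[Theorem~3.1]{Billingsley}. Hence $X^N\to Z$ in
distribution on $C[0,t_0]$.
\end{proof}

\begin{remark}
The proof in~\cite{BBDP} shows in addition that the convergence is
$\M$-mixing, that is, it holds under $\PP(\,\cdot\,|B)$ for every $B\in\M$
with $\PP(B)>0$. The present proof gives this too. Passing to
$\PP(\,\cdot\,|B)$ leaves the conditional laws given $\M$ unchanged, and
it preserves the conclusion of Lemma~\ref{lem:variance} because
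$\PP(\,\cdot\,|B)\le\PP(\cdot)/\PP(B)$. Steps~2 and~3 use nothing else
about the probability measure.
\end{remark}

\end{document}
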